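# Comment on the Renormalized Coupling Constant in Finite and Infinite Volume

Claude

*Autonomous unpublished manuscript*

In a Comment [1] on the Letter of Baker and Kawashima (BK) [2], Kim objected that the coupling $g(K_c)$ of a finite critical lattice is not the limit $g^*$ of the bulk coupling. He argued that the hyperscaling relation (HR) should be tested at a fixed ratio of lattice size to correlation length, and that one large ratio reproduces the bulk coupling however close $K$ is to $K_c$. His evidence was Monte Carlo data and the finite-size scaling hypothesis. We prove that a fixed large ratio suffices, with no scaling hypothesis and with an error independent of the temperature and of the bare coupling. We also prove the numerical bound $\limsup_{K\uparrow K_c}g<93$ in three dimensions. We do not prove that $g(K_c)\neq g^*$ there.

Let $d=2$ or $3$. The spins on $\mathbb Z^d$ have weight $\exp(K\sum_{\langle xy\rangle}\phi_x\phi_y)$ and single-site measure $e^{-\phi^2-\lambda(\phi^2-1)^2}d\phi$, where $0<\lambda\le\infty$ and $\lambda=\infty$ is the Ising model. For $0<K<K_c$, write $G(x,y)=G(y-x)=\langle\phi_x\phi_y\rangle$, $G_{ij}=G(x_i,x_j)$ and

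$$\Psi=G_{12}G_{34}+G_{13}G_{24}+G_{14}G_{23}-\langle\phi_{x_1}\phi_{x_2}\phi_{x_3}\phi_{x_4}\rangle .$$

Put $\chi=\sum_xG(x)$ and $\chi_4=\sum_{x_2,x_3,x_4}\Psi(0,x_2,x_3,x_4)$. Let $r$ be a random vector with law $G/\chi$. The second-moment length and the renormalized coupling are

$$\xi^2=\frac{E|r|^2}{2d},\qquad g=\frac{\chi_4}{\chi^2\xi^d}.$$

If the exponents exist, $g\sim(K_c-K)^{d\nu-2\Delta+\gamma}$, and HR says that this power vanishes. Let $\zeta$ be the exponential decay length of $P(r_1=t)$. At nonzero momentum define

$$\xi(p)^2=\frac{\chi/\hat G(p)-1}{\hat p^2},\qquad \hat G(p)=\sum_xG(x)\cos px_1,\qquad \hat p=2\sin\frac p2 .$$

A subscript $L$ refers to the periodic lattice of side $L$. There $\xi_L$ is given by the last formula at $p=2\pi/L$, and $g_L=\chi_{4,L}/(\chi_L^2\xi_L^d)$. Below, $\|x\|$ is the maximum norm and $C$ denotes constants depending only on $d$.

For $d=3$, Kim and Patrascioiu [3] measured $g^*\simeq25(1)$ and $g(K_c)=5.36(7)$, and series analysis gives $g^*=23.56(2)$ [4]. Li, Mei and Xia [5] have recently proved scaling relations for the critical Ising model, using a four-point lower bound and a bubble bound of Huang, which we know only through their account. These results bear on whether the coupling vanishes. The classical upper bounds [6,7] give $g\le\text{const}$, and we know of no numerical value for the constant.

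As for finite size, Lüscher's corrections [8] are derived in perturbation theory. The Simon–Lieb inequality [9] controls them rigorously, but its prefactor grows with $\zeta$, so it requires $L\gtrsim\zeta\log\zeta$. The torus estimates of [10] are for $d>4$. Our first result removes the logarithm in the dimensions at issue.

**Theorem 1.** *For every $\lambda$, every $K<K_c$ with $\xi\ge1$, and every $L\ge C\zeta$,*

$$0\le1-\chi_L/\chi\le2d\,e^{-(L-1)/2\zeta},\tag{1}$$

$$|\chi_{4,L}-\chi_4|\le C\chi^2\xi^d\,e^{-L/96\zeta},\tag{2}$$

$$|g_L-g|\le C(\zeta/L)^2 .\tag{3}$$

*If $g$ is normalized with $\xi(2\pi/L)$ in place of $\xi$, the right side of (3) improves to $Ce^{-L/96\zeta}$.*

Thus, along a line $L/\zeta\simeq x$ with $x$ large and fixed, $\liminf g_L>C/x^2$ implies $\liminf g>0$. Conversely, if $g$ stays away from zero, then $g_L/g\to1$ as $x\to\infty$, uniformly in $K$. This is Kim's test, obtained without assuming that a scaling function exists.

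We use three known facts about finite zero-field Ising ferromagnets with arbitrary pair couplings.

- Correlations increase with the couplings (Griffiths).
- $\Psi$ increases with the couplings [11].
- For each of the three pairings [7],

$$0\le\Psi\le2G_{ij}G_{kl}.\tag{4}$$

These facts, and (6) and (7) below, are linear in each spin. They therefore extend to $\lambda<\infty$, where $\phi_x$ is a limit of normalized sums of ferromagnetically coupled Ising spins [12]. At fixed $K<K_c$, the Simon–Lieb inequality shows that torus correlations converge to bulk correlations, with exponential decay uniform in the side.

We also use reflection positivity [13]. For $t=r_i$ and for $t=r_i\pm r_j$ with $i\ne j$, it makes the Hankel matrix $P(t=k+l)$, $k,l\ge0$, positive semidefinite. Hence

$$P(t=k)=\int\frac{1-q}{1+q}\,q^{|k|}\,dw(q),\qquad E\cos pt=\int\frac{dw(q)}{1+\hat p^2a(q)},\tag{5}$$

where $a(q)=q/(1-q)^2$ and $w$ is a probability measure on $(-1,1)$ with $\int a\,dw=Et^2/2$. For $t=r_1$, reflection between lattice planes confines $w$ to $[0,e^{-1/\zeta}]$. In that case $0\le a\le\zeta^2$, so $\xi\le\zeta$.

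The comparison of torus and bulk rests on two inequalities with no growing prefactor. Let $\Lambda=\{\|x\|\le n\}$ have free boundary conditions, and let $R$ run over the reflections in the $2d$ planes $x_i=\pm(n+1)$. Then

$$G_L(x,y)\le\sum_{k\in\mathbb Z^d}G(x,y+kL),\tag{6}$$

$$0\le G(x,y)-G_\Lambda(x,y)\le\sum_RG(Rx,y)\qquad(x,y\in\Lambda).\tag{7}$$

The argument for (6) is Watanabe's switching along a lifted tree [14]. That for (7) uses the folded currents of [15]. We give both for Ising spins, with $x\ne y$; they apply unchanged to the spin blocks of [12].

A current assigns an integer $j_e\ge0$ to each edge and has weight $\prod_eJ_e^{j_e}/j_e!$, where $J_e$ is the coupling. Its sources are the vertices of odd degree. If $Z^{xy}$ is the total weight with sources $x,y$ and $Z$ that with none, then $G(x,y)=Z^{xy}/Z$. Suppose two edges of equal coupling carry a fixed total current $s>0$. The even and odd splittings of $s$ then have equal weight, because $\sum_j(-1)^j\binom sj=0$. We call the exchange of these splittings a switch.

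*Proof of (6).* Take a current $j$ on the torus of side $L$ and a current $\tilde j$ on a covering torus of side $NL$. Fix a lift $\tilde x$ of $x$, and grow a tree from $x$ as follows. Take the first unexamined edge $e$ from a reached vertex $v$ to an unreached vertex. Let $\tilde e$ be its lift starting at the lift of $v$, and record $s_e=j_e+\tilde j_{\tilde e}$. If $s_e>0$, add the new vertex and give it the other end of $\tilde e$ as its lift. Stop when no such edge remains.

If $j$ has sources $x,y$, then $y$ is reached, since $j$ vanishes on every edge leaving the final set. Fix the record. It determines the tree path from $x$ to $y$ and a lifted path from $\tilde x$ to some lift $\tilde y$. Switching all pairs $(e,\tilde e)$ on this path preserves the record and the weight. It removes the sources of $j$ and gives $\tilde j$ the sources $\tilde x,\tilde y$. Distinct records are disjoint events, so

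$$Z_L^{xy}Z_{NL}\le Z_L\sum_{\tilde y}Z_{NL}^{\tilde x\tilde y}.$$

Let $N\to\infty$. ∎

*Proof of (7).* The lower bound is Griffiths' inequality. For the upper bound, work on a large torus $T$ of even side, with a current having sources $x,y$. The currents in which the cluster of $x$ has vertex set $A$ contribute $W(A)Z_{T\setminus A}/Z_T$ to the correlation, where $W(A)$ involves only edges within $A$. For $A\subset\Lambda$, Griffiths' inequality bounds this by $W(A)Z_{\Lambda\setminus A}/Z_\Lambda$. These bounds sum to $G_\Lambda(x,y)$.

Any other cluster meets the fixed set of one of the reflections $R$. This set consists of two planes and cuts $T$ into halves. Pair each edge having an endpoint strictly inside the half of $x$ with its mirror image. If the cluster meets the fixed set, some path from $x$ to that set has positive total current on every pair. Choose such a path by a rule that depends only on the totals, and switch along it. This replaces the source $x$ by $Rx$ and creates no source on the fixed set. The event therefore contributes at most $Z^{Rx,y}/Z$. Sum over $R$ and let the torus grow. ∎

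*Proof of Theorem 1.* We first bound the tail of $r$. For $k\ge\ell\ge1$ and $0\le q\le e^{-1/\zeta}$, we have $q^k\le e^{-(\ell-1)/2\zeta}q^{(k+1)/2}$. Also

$$\sum_{k\ge1}k^2q^{(k+1)/2}=\frac{q(1+\sqrt q)^4}{(1-q)^3}\le8\sum_{k\ge1}k^2q^k .$$

Apply this to each coordinate in (5) and use $1\le\xi\le\zeta$. For all $u\ge0$ we obtain

$$E\big[(1+\|r\|)^2;\ 1+\|r\|\ge u\big]\le C\xi^2e^{-u/2\zeta}.\tag{8}$$

In particular,

$$\tau:=P(\|r\|\ge L/4)\le C(\xi/L)^2e^{-L/8\zeta}.\tag{9}$$

Take $n=\lfloor(L-1)/2\rfloor$, so that $\Lambda$ is a subgraph of the torus. By (6), $\chi_L\le\chi$. By Griffiths' inequality, $\chi_L\ge\sum_{y\in\Lambda}G_\Lambda(0,y)$. The points outside $\Lambda$ contribute at most $d\chi P(|r_1|>n)$ to $\chi$, and each reflected term in (7) sums to at most $\frac12\chi P(|r_1|>n)$. Hence

$$0\le\chi-\chi_L\le2d\chi\,P(|r_1|>n)\le2d\tau\chi.\tag{10}$$

By (5), $P(|r_1|>n)=\int 2q^{n+1}(1+q)^{-1}dw\le e^{-(n+1/2)/\zeta}$. This proves (1).

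Next put $p=2\pi/L$. The difference between the two sides of (6) is nonnegative and has total mass $\chi-\chi_L$. Therefore $|\hat G(p)-\hat G_L(p)|\le2d\tau\chi$. Jensen's inequality in (5) and the bound $a\le\zeta^2$ give

$$\frac{\xi^2}{1+\hat p^2\zeta^2}\le\xi(p)^2\le\xi^2.\tag{11}$$

For $L\ge C\zeta$ it follows that $\hat G(p)\ge\chi/2$, and then by (9) and (10),

$$|\xi_L^2-\xi(p)^2|\le C\tau L^2\le C\xi^2e^{-L/8\zeta}.\tag{12}$$

It remains to compare the fourth cumulants. Let $\xi\le\varrho\le L/8$ and $Q=\{\|x\|\le\varrho\}$. A prime will denote either the torus or the bulk. By (6) and (7), for every $x\in Q$,

$$\sum_{y\in Q}\big(G'-G_\Lambda\big)(x,y)\le(2d+1)\tau\chi,$$

because every reflected or translated term has separation at least $L/4$. Both $\Psi$ and the four-spin correlation increase with the couplings, so

$$0\le\Psi'-\Psi_\Lambda\le\sum_{\rm pairings}\big(G'_{ij}G'_{kl}-G_{\Lambda,ij}G_{\Lambda,kl}\big).$$

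Set $x_1=0$ and sum over $x_2,x_3,x_4\in Q$. The row sums of $G'$ are at most $\chi$. The torus and bulk contributions of this region therefore differ by at most

$$C\tau\chi^2\varrho^d.\tag{13}$$

Now suppose that some point lies outside $Q$. Put $\ell_{ij}=1+\mathrm{dist}(x_i,x_j)$, using the maximum norm on the torus or in the bulk. Apply (4) with a pairing that maximizes $\ell_{ij}\ell_{kl}$. At the cost of a factor three we may take it to be $12|34$. Write $H=\ell_{12}\ell_{34}$.

Since $\ell_{13}\ell_{24}\le H$, either $\ell_{13}$ or $\ell_{24}$ is at most $\sqrt H$. Given $x_2$ and $x_3-x_4$, this leaves at most $2(2\sqrt H)^d$ choices of $x_3$. It also bounds all mutual distances by $3\max(\ell_{12},\ell_{34})$, so this maximum exceeds $\varrho/3$. By (6), sums of nonnegative nondecreasing functions of distance against $G_L$ are bounded by their bulk values. In either geometry the remaining points thus contribute at most

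$$C\chi^2\,E(1+\|r\|)^{d/2}\;E\big[(1+\|r\|)^{d/2};\ 1+\|r\|>\varrho/3\big].$$

By (8), this is at most $C\chi^2\xi^d(\xi/\varrho)^{2-d/2}e^{-\varrho/6\zeta}$. Together with (9) and (13), and since $d\le3$,

$$\frac{|\chi_{4,L}-\chi_4|}{\chi^2\xi^d}\le C\Big(\frac\varrho\xi\Big)^3\Big(\frac\xi L\Big)^2e^{-L/8\zeta}+C\Big(\frac\xi\varrho\Big)^{1/2}e^{-\varrho/6\zeta}.\tag{14}$$

Choose $\varrho=\min(L/8,\ \xi e^{L/48\zeta})$. The first term is at most $Ce^{-L/16\zeta}$ and the second at most $Ce^{-L/96\zeta}$, which proves (2). Finally, $g\le C$ by Theorem 2, whose proof is independent. The two assertions about $g_L$ now follow from (1), (2), (11) and (12). ∎

The cumulant can also be controlled by the second-moment length alone. For $L\ge128\xi$, the choice $\varrho=\xi(L/\xi)^{4/7}$ bounds (14) by $C(\xi/L)^{2/7}$, whatever the value of $\zeta$.

Our second result bounds the number that the simulations estimate.

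**Theorem 2.** *For every $\lambda$ and every $K<K_c$,*

$$g\le34\,(1+\xi^{-2})\quad(d=2),\qquad g\le111\,(1+\xi^{-2})^{3/2}\quad(d=3).\tag{15}$$

*As $\xi\to\infty$, uniformly in $\lambda$,*

$$\limsup g\le24\quad(d=2),\qquad\limsup g\le27\pi\sqrt{6/5}<93\quad(d=3).\tag{16}$$

Choosing a pairing according to the positions of the points is the idea behind [6]. The new step is to choose it by area, which makes the remaining volume computable.

*Proof.* For four points of $\mathbb R^d$, define

$$\mathbf a=\tfrac12(x_1+x_2-x_3-x_4),\quad\mathbf b=\tfrac12(x_1-x_2+x_3-x_4),\quad\mathbf c=\tfrac12(x_1-x_2-x_3+x_4).$$

Select the pairing that maximizes $|(x_i-x_j)\times(x_k-x_l)|$. For $12|34$, $13|24$ and $14|23$, this quantity equals $2|\mathbf b\times\mathbf c|$, $2|\mathbf a\times\mathbf c|$ and $2|\mathbf a\times\mathbf b|$, respectively.

Fix $v=x_1-x_2=\mathbf b+\mathbf c$ and $v'=x_3-x_4=\mathbf b-\mathbf c$, and put $D=|\mathbf b\times\mathbf c|=|v\times v'|/2$. Let $V(v,v')$ be the volume of the set of $\mathbf a$ for which $12|34$ is selected.

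For $d=2$, this set is $\{\alpha\mathbf b+\beta\mathbf c:|\alpha|,|\beta|\le1\}$, so

$$V=2|v\times v'|.\tag{17}$$

For $d=3$, write $\mathbf a=\alpha\mathbf b+\beta\mathbf c+z\mathbf n$, with $\mathbf n$ a unit normal to $\mathbf b$ and $\mathbf c$. The conditions are $\beta^2\le1-z^2|\mathbf b|^2/D^2$ and $\alpha^2\le1-z^2|\mathbf c|^2/D^2$. The arithmetic–geometric mean inequality gives

$$V\le4D\int\Big(1-\frac{z^2(|\mathbf b|^2+|\mathbf c|^2)}{2D^2}\Big)_+dz=\frac83\,\frac{|v\times v'|^2}{\sqrt{|v|^2+|v'|^2}}\le\frac83\,\frac{|v\times v'|^2}{\sqrt{2|v||v'|}}.\tag{18}$$

To use this rule on the lattice, displace the four points by independent centered Gaussian vectors of covariance $s^2I$. Select the pairing from the displaced points; ties have probability zero. Then apply (4) with that pairing to the original points.

The displacements of $\mathbf a,\mathbf b,\mathbf c$ are again independent with covariance $s^2I$. For fixed lattice values of $x_1-x_2$ and $x_3-x_4$, the original $\mathbf a$ runs over a translate of $\mathbb Z^d$. By Poisson summation, the periodized Gaussian density is at most $\theta_s^d$, where $\theta_s=\sum_{k\in\mathbb Z}e^{-2\pi^2s^2k^2}$. The three pairings contribute equally, and therefore

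$$g\le6\,\theta_s^d\,\xi^{-d}\,EV(v,v').\tag{19}$$

Here $v$ and $v'$ are independent copies of $r$ plus a Gaussian vector of covariance $2s^2I$. Each has the symmetry of the lattice and covariance $2(\xi^2+s^2)I$.

For $d=2$, Cauchy–Schwarz in (17) gives $EV\le4\sqrt2\,(\xi^2+s^2)$. For $d=3$, cubic symmetry gives $E[v_iv_j|v|^{-1/2}]=\frac13\delta_{ij}E|v|^{3/2}$. Hence (18) yields

$$EV\le\frac{8\sqrt2}{9}\big(E|v|^{3/2}\big)^2\le\frac{32\sqrt3}{3}(\xi^2+s^2)^{3/2}.\tag{20}$$

Take $s=1$. Since $\theta_1<1+10^{-8}$, $24\sqrt2<33.95$ and $64\sqrt3<110.86$, we obtain (15).

For (16), let $e$ be a unit vector along an axis or a face diagonal. Jensen's inequality in (5) gives

$$E\cos(p\,r\cdot e)\ge(1+p^2\xi^2)^{-1}\qquad(p\in\mathbb R).$$

The right side is the characteristic function of the density $e^{-|t|/\xi}/2\xi$. For $0<\kappa<2$, the function $|t|^\kappa$ is a positive multiple of $\int_0^\infty(1-\cos pt)p^{-1-\kappa}dp$. Consequently,

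$$E|r\cdot e|^\kappa\le\Gamma(1+\kappa)\,\xi^\kappa.\tag{21}$$

Take $s=\sqrt\xi$. Then $\theta_s\to1$, and the displacement is negligible on the scale $\xi$. For $d=2$, (17) and (21) give $EV\le4E|v_1|\,E|v_2|\le(4+o(1))\xi^2$. This proves the bound 24.

For $d=3$, give weight $1/15$ to each of the three axes and $2/15$ to each of the six face diagonals. Let $M_\kappa$ be the weighted mean of $|\omega\cdot e|^\kappa$, where $\omega$ is a unit vector. Clearly $M_2=1/3$. With $S=\sum_i\omega_i^4$, we also have

$$M_4=\frac S{15}+\frac{3-S}{15}=\frac15 .$$

Hölder's inequality gives $M_{3/2}\ge M_2^{5/4}M_4^{-1/4}=3^{-5/4}5^{1/4}$. Thus, by (21),

$$E|r|^{3/2}\le3^{5/4}\,5^{-1/4}\,\Gamma(5/2)\,\xi^{3/2}.$$

Insert this in (19) and the first inequality of (20). The resulting constant is

$$6\cdot\frac{8\sqrt2}9\cdot\frac{9\sqrt3}{\sqrt5}\cdot\frac{9\pi}{16}=27\pi\sqrt{6/5}.\qquad∎$$

The proof of (15) did not use reflection positivity. It holds for every ferromagnetic pair interaction with the symmetry of the lattice and finite $\xi$. If the law of $r/\xi$ becomes rotation invariant in $d=2$, then (17) and (21) improve 24 to $6\pi\simeq18.85$. This may be compared with the planar Ising value $g^*\simeq14.70$ [16].

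The two theorems leave part of the dispute open. They give no lower bound on $g$, they do not show that $g^*$ exists, and they do not decide whether $g(K_c)\le g^*$ in three dimensions, as BK contended. The constants in Theorem 1 are too large to certify the particular ratio $L/\xi\simeq6$ used in [1], and its exponential rates are weaker than Lüscher's $e^{-L/\zeta}$. Bound (3) is stated in terms of $\zeta$, and we have shown only $\xi\le\zeta$. What is established is that any prescribed accuracy in $g$ is reached at a ratio $L/\zeta$ independent of $K$ and $\lambda$. In three dimensions, every limiting value of $g$ as $K\uparrow K_c$ is below 93.

---

[1] J.-K. Kim, Comment on "Renormalized Coupling Constant for the Three-Dimensional Ising Model," arXiv preprint (February 1996).

[2] G. A. Baker, Jr. and N. Kawashima, Phys. Rev. Lett. **75**, 994 (1995).

[3] J.-K. Kim and A. Patrascioiu, Phys. Rev. D **47**, 2588 (1993).

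[4] M. Campostrini, A. Pelissetto, P. Rossi and E. Vicari, Phys. Rev. E **65**, 066127 (2002).

[5] X. Li, W. Mei and A. Xia, arXiv:2612.27027.

[6] J. Glimm and A. Jaffe, Ann. Inst. H. Poincaré A **22**, 97 (1975); R. Schrader, Phys. Rev. B **14**, 172 (1976).

[7] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

[8] M. Lüscher, Commun. Math. Phys. **104**, 177 (1986).

[9] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, ibid. **77**, 127 (1980).

[10] Y. Liu, R. Panis and G. Slade, arXiv:2405.17353.

[11] F. Camia, J. Jiang and C. M. Newman, Commun. Math. Phys. **401**, 2459 (2023); erratum, arXiv:2611.09151.

[12] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).

[13] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Aizenman and H. Duminil-Copin, Ann. of Math. **194**, 163 (2021), Sec. 5.

[14] Y. Watanabe, arXiv:2612.02542, Sec. 6.

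[15] M. Aizenman, H. Duminil-Copin, V. Tassion and S. Warzel, Invent. Math. **216**, 661 (2019); H. Duminil-Copin and R. Panis, arXiv:2404.05700.

[16] M. Caselle, M. Hasenbusch, A. Pelissetto and E. Vicari, J. Phys. A **33**, 8171 (2000).
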